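\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\KL}{\mathrm D(\mu\,\|\,\nu)}
\newcommand{\kl}{\mathrm{kl}}
\newcommand{\klp}{\mathrm{kl}_{\mathrm{Poi}}}
\newcommand{\Rh}{\widehat R}
\newcommand{\wk}[1]{\bigl\|#1\bigr\|_{\mathrm w}}
\newcommand{\ind}{\mathbf 1}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

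\title{Optimal Bounds between the Kullback--Leibler Divergence\\ and Empirical Mean Deviations:\\ PAC-Bayes without the Logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The best lower bound on the Kullback--Leibler divergence in terms of the mean deviation of a function is the convex conjugate of its cumulant generating function. When the function depends on a sample of size $n$, the dual variable must be chosen after seeing the data, and the PAC-Bayes-kl inequality pays $\log(2\sqrt n)$ for this choice. Whether this term can be dropped is a long-standing question. We show that it cannot be dropped outright, at any confidence level, but that it can be replaced by a universal constant whenever the remaining terms of the bound are at most $n^{1/7}$, and by $O(\log\log n)$ in every case. For Poisson samples and for Gaussian processes there is no price at all: the Chernoff bound for one hypothesis holds simultaneously for all posteriors. As a consequence, $2\sqrt n$ can be replaced by $2$ in the usual fast-rate relaxation of PAC-Bayes-kl. The proofs treat the dual variable as the time of a Markov semigroup and use the correlation inequalities of Harris and Royen.
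\end{abstract}

\section{Introduction}

Many guarantees in statistics and learning theory rest on one principle: a distribution $\mu$ which is close to a reference $\nu$ in Kullback--Leibler divergence cannot move the mean of a function $g$ by much. Agrawal and Horel \cite{AH} studied the sharp form of this principle for general $f$-divergences and integral probability metrics. For the Kullback--Leibler divergence, it says that the optimal bound and the cumulant generating function,
\[
\mathcal L_{g,\nu}(\varepsilon)=\inf\{\KL : \mu(g)-\nu(g)=\varepsilon\},
\qquad
K_{g,\nu}(t)=\log\nu\bigl(e^{t(g-\nu(g))}\bigr),
\]
satisfy $\mathcal L_{g,\nu}^\star=K_{g,\nu}$. A convex lower bound on the divergence is thus the same thing as an upper bound on $K_{g,\nu}(t)$ for \emph{all} $t$.

In the applications to generalization and adaptive data analysis \cite{McA99,RZ20}, the function $g$ is random. It maps a hypothesis $h$ to the difference between its risk $R(h)$ and its empirical risk $\Rh(h)$ on $n$ independent examples. Markov's inequality controls $K_{g,\nu}(t)$ with probability $1-\delta$ for each \emph{fixed} $t$, whereas the best $t$ depends on the sample and on $\mu$. The standard answer is the PAC-Bayes-kl inequality \cite{LS01,See02,Mau04}. For losses in $[0,1]$, with probability at least $1-\delta$, all $\mu$ satisfy
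\begin{equation}\label{eq:maurer}
n\,\kl\bigl(\mu(\Rh)\,\|\,\mu(R)\bigr)\le \KL+\log\frac1\delta+\log(2\sqrt n),
\end{equation}
where $\kl(q\|r)$ is the divergence between Bernoulli distributions of means $q$ and $r$. The last term is absent from the one-sided Chernoff bound for a single hypothesis, and from the union bound over countably many. Following a question of Langford \cite{Lan02}, Foong, Bruinsma, Burt and Turner \cite{FBBT21} asked whether the one-sided version of \eqref{eq:maurer} remains valid without it. They also showed that the usual generic PAC-Bayes theorem cannot do better, in expectation, than this conjectured bound. This leads to the question studied here:
\begin{center}
\emph{what does it cost to make the optimal bound between the divergence\\ and an empirical mean deviation hold for all $\mu$ at once?}
\end{center}
Write $B=\KL+\log(1/\delta)$. We obtain the following results.
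\begin{itemize}
\item For a universal constant $C$, the right-hand side of \eqref{eq:maurer} can be replaced by
\[
B+C+C\min\bigl\{B\,n^{-1/7},\ \log\log(3n)\bigr\}
\]
(Theorem~\ref{thm:main}). Nothing is assumed about the hypothesis class or the prior.
\item It cannot be replaced by $B$. The conjectured bound fails for every $\delta\in(0,1)$ (Theorem~\ref{thm:counter}), which answers the question of \cite{FBBT21}.
\item The analogue of the conjecture is true for samples of Poisson size (Theorem~\ref{thm:poisson}), and its two-sided analogue is true for Gaussian processes (Theorem~\ref{thm:gauss}).
\item For samples of fixed size, with probability at least $1-\delta$, all $\mu$ satisfy the explicit bound
\[
\mu(R)\le \mu(\Rh)+\sqrt{2b\,\mu(\Rh)}+2b,
\qquad b=\frac{\KL+\log(2/\delta)}{n}
\]
(Corollary~\ref{cor:fixed} and Example~\ref{ex:fast}).
\end{itemize}
One case is left open. When $B$ is much larger than $n^{1/7}$, we do not know whether the additive cost stays bounded, only that it is $O(\log\log n)$.

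Section~\ref{sec:related} reviews earlier work and Section~\ref{sec:prelims} collects the tools we quote. Section~\ref{sec:max} proves two maximal inequalities for Markov semigroups. Section~\ref{sec:exact} applies the first to Gaussian and Poisson processes, and Section~\ref{sec:fixed} treats samples of fixed size.

\section{Related work}\label{sec:related}

\paragraph{PAC-Bayes inequalities.}
These inequalities originate with McAllester \cite{McA99}. The form \eqref{eq:maurer} is due to Langford and Seeger \cite{LS01,See02}, with a term linear in $n$ inside the logarithm, and to Maurer \cite{Mau04}. Maurer also showed that the exponential moment used in the proof is of order $\sqrt n$, so that proof cannot remove the term. Catoni \cite{Cat07} gave a bound with no extra term for each fixed value of the dual variable, and the best of his bounds is the conjectured one \cite{GLLM09,FBBT21}. Hellstr\"om and Guedj \cite{HG24} extended this picture to general Cram\'er functions, again with a logarithmic gap in the high-probability statements.

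\paragraph{Choosing the dual variable from the data.}
The usual device is a union bound over a grid of values of $t$ \cite{Cat07} or of the divergence \cite{RTS24}. A geometric grid which loses only a factor $1+\varepsilon$ needs of order $\varepsilon^{-1/2}$ points between $t$ and $2t$. Such arguments therefore either spoil the leading constant or add a term logarithmic in $n$ or in $B$. Remark~\ref{rem:mgf} shows that a loss is unavoidable if one knows only the moment-generating function of each $g(h)$. For a single hypothesis, Ming, Shen and Wang \cite{MSW26} showed that the parameter of a product of independent bets can be optimized after the fact at no cost. The difficulty here comes from the mixture over hypotheses.

\paragraph{Maximal inequalities.}
The maximal function of a reversible Markov semigroup is bounded on $L^p$ for $p>1$ by theorems of Stein and Rota \cite{Ste61a,Rot62}. The weak-type bound at $p=1$, which is what we need, fails for general reversible chains \cite{Orn68,Tao15}. A weak-type bound logarithmic in the dimension has been announced for the Euclidean heat semigroup by Spector and Stockdale \cite{SS26}; we do not use it.

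Several classical ideas enter our proofs. Proposition~\ref{prop:comparison} is a comparison in the spirit of Slepian's lemma, and Proposition~\ref{prop:dyadic} uses the dyadic decomposition of Rademacher and Menshov. Proposition~\ref{prop:small} uses Lindeberg's method for smoothed maxima as in Chatterjee \cite{Cha05}, followed by an amplification borrowed from Stein's maximal principle \cite{Ste61b}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Notation and the variational bound}

Throughout, $(\cH,\nu)$ and $(\cZ,P)$ are probability spaces, $\mu$ ranges over probability measures on $\cH$, and $\mu(f)=\int f\,d\mu$. A loss is a jointly measurable function $\ell:\cH\times\cZ\to[0,1]$. Given independent $Z_1,Z_2,\dots$ of law $P$, we set
\[
R(h)=\E\,\ell(h,Z_1),\qquad \Rh(h)=\frac1n\sum_{i=1}^n\ell(h,Z_i).
\]
The Bernoulli and Poisson divergences are
\[
\kl(q\|r)=q\log\frac qr+(1-q)\log\frac{1-q}{1-r},
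\qquad
\klp(q\|r)=q\log\frac qr-q+r .
\]
The letter $C$ denotes universal constants which may change from line to line. We use the Donsker--Varadhan inequality: if the negative part of $f$ is $\mu$-integrable, then
\begin{equation}\label{eq:dv}
\mu(f)\le\KL+\log\nu(e^f).
\end{equation}

\begin{definition}
The \emph{weak norm} of a random variable $M\ge0$ is $\wk M=\sup_{\lambda>0}\lambda\,\Pr(M>\lambda)$.
\end{definition}

Thus $M\le\wk M/\delta$ with probability at least $1-\delta$. Markov's inequality gives $\wk M\le\E M$, and the union bound gives $\wk{\sup_bM_b}\le\sum_b\wk{M_b}$. All suprema over a real parameter below are of functions which are lower semicontinuous by Fatou's lemma. They are therefore increasing limits of maxima over fixed finite sets, and it suffices to bound the weak norms of these maxima. Sums are handled by a lemma of Stein and Weiss \cite{SW69}.

\begin{lemma}\label{lem:sum}
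For non-negative $V_1,\dots,V_N$ we have $\wk{\sum_jV_j}\le2\log(2N)\sum_j\wk{V_j}$.
\end{lemma}

\begin{proof}
Let $Y_j=(\min\{V_j,\lambda\}-\lambda/2N)_+$. Then $\E Y_j=\int_{\lambda/2N}^\lambda\Pr(V_j>u)\,du\le\wk{V_j}\log(2N)$. If $\sum_jV_j>\lambda$ then $\sum_jY_j\ge\lambda/2$, and Markov's inequality applies.
\end{proof}

\subsection{Reversible semigroups}

Let $(P_t)_{t\ge0}$ be a Markov semigroup, reversible with respect to a probability measure $\pi$, and let $(X_t)$ be the stationary process. We only consider finitely many times at once. By reversibility and the Markov property, for integrable $F$,
\begin{equation}\label{eq:revmart}
P_tF(X_t)=\E\bigl[F(X_0)\mid X_u,\ u\ge t\bigr],
\end{equation}
so $P_tF(X_t)$ is a reverse martingale. Since $P_{2t}F(X_0)=\E[P_tF(X_t)\mid X_0]$, Doob's inequality gives Rota's bound \cite{Rot62}:
\begin{equation}\label{eq:rota}
\bigl\|\max\nolimits_k|P_{t_k}F|\bigr\|_{L^2(\pi)}\le2\|F\|_{L^2(\pi)}.
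\end{equation}

\subsection{Correlation inequalities}

We quote two results. A function of a point configuration is \emph{increasing} if adding a point never decreases it.

\begin{theorem}[Harris--FKG inequality, {\cite[Theorem 20.4]{LP17}}]\label{thm:harris}
If $\eta$ is a Poisson process and $f,g$ are bounded, measurable, and both increasing or both decreasing, then $\E f(\eta)g(\eta)\ge\E f(\eta)\,\E g(\eta)$.
\end{theorem}

\begin{theorem}[Royen \cite{Roy14}, see also \cite{LM17}]\label{thm:royen}
Let $X,X'$ be independent standard Gaussian vectors in $\R^d$, and let $A,A'$ be symmetric convex sets. Then $\Pr(X\in A,\ \rho X+\sqrt{1-\rho^2}X'\in A')$ is non-decreasing in $\rho\in[0,1]$.
\end{theorem}

\begin{remark}
The Gaussian correlation inequality compares $\rho=0$ with $\rho=1$. Royen proves it by establishing the monotonicity above for finite intersections of symmetric slabs. The general case follows by approximation.
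\end{remark}

\section{Maximal inequalities}\label{sec:max}

By \eqref{eq:revmart}, the maximum of $P_tF$ along a trajectory has weak norm at most $\pi(F)$. We need the maximum at a point which does not move, since that point will be the sample. In this section weak norms are taken with respect to $\pi$.

\subsection{Semigroups with a correlation inequality}

\begin{definition}
A class $\cC$ of $[0,1]$-valued functions is \emph{admissible} if it is closed under products and under each $P_t$, and if $\pi(f\,P_tg)\le\pi(fg)$ for all $f,g\in\cC$ and $t\ge0$.
\end{definition}

For constraints in an admissible class, a point at rest is more likely to satisfy all of them than a moving one.

\begin{proposition}\label{prop:comparison}
Let $F\ge0$ be integrable and let $\cC$ be admissible. If $\ind\{P_tF\le\lambda\}\in\cC$ for all $t\ge0$ and $\lambda>0$, then $\wk{\max_kP_{t_k}F}\le\pi(F)$ for all $t_1<\dots<t_N$.
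\end{proposition}

\begin{proof}
Let $f_k=\ind\{P_{t_k}F\le\lambda\}$ and $Q_k=P_{t_{k+1}-t_k}$. Define $g_N=f_N$ and $g_k=f_k\,Q_kg_{k+1}$. These functions belong to $\cC$, so for each $k<N$,
\[
\pi(f_1\cdots f_{k-1}\,g_k)=\pi(f_1\cdots f_k\,Q_kg_{k+1})\le\pi(f_1\cdots f_k\,g_{k+1}).
\]
Hence $\pi(g_1)\le\pi(f_1\cdots f_N)$. By the Markov property, $\pi(g_1)$ is the probability that $P_{t_k}F(X_{t_k})\le\lambda$ for all $k$. By \eqref{eq:revmart} and Doob's maximal inequality, this is at least $1-\pi(F)/\lambda$.
\end{proof}

\subsection{General semigroups}

Without a correlation inequality, the factor $N$ of the union bound can still be reduced to a power of $\log N$.

\begin{proposition}\label{prop:dyadic}
Let $F\ge0$ be integrable, $t_1<\dots<t_N$, and $J=\lfloor\log_2N\rfloor+1$. Then $\wk{\max_kP_{t_k}F}\le4J^2\pi(F)$.
\end{proposition}

\begin{proof}
Fix $\lambda>0$. Let $G_k=\min\{P_{t_k}F,\lambda\}$, and write $P_{j,k}=P_{t_k-t_j}$ for $1\le j\le k$. Set $G_0=0$ and $P_{0,k}G_0=0$. By Jensen's inequality $P_{j,k}G_j\le G_k$. In particular $\pi(G_k)$ is non-decreasing in $k$, and it is at most $\pi(F)$.

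For $1\le k\le N$, let $2^{v(k)}$ be the largest power of two dividing $k$, and put
\[
k'=k-2^{v(k)},\qquad U_k=G_k-P_{k',k}G_{k'} .
\]
Then $0\le U_k\le\lambda$ and $\pi(U_k)=\pi(G_k)-\pi(G_{k'})$. The intervals $(k',k]$ with a given value of $v(k)$ are disjoint, so for each $v$,
\begin{equation}\label{eq:level}
\sum_{k:\,v(k)=v}\pi(U_k^2)\le\lambda\sum_{k:\,v(k)=v}\pi(U_k)\le\lambda\,\pi(F).
\end{equation}
Iterating the definition of $U_k$ gives $G_k=\sum_jP_{j,k}U_j$, where $j$ runs over the non-zero terms of $k,k',k'',\dots$. These terms have distinct values of $v$. Therefore
\[
\max_kG_k\le\sum_{v=0}^{J-1}M_v,\qquad M_v=\max_{j:\,v(j)=v}\ \max_{k\ge j}P_{j,k}U_j .
\]
By \eqref{eq:rota} and \eqref{eq:level}, $\pi(M_v^2)\le4\lambda\pi(F)$, so $\pi(\max_kG_k^2)\le4J^2\lambda\pi(F)$. On the event $\max_kP_{t_k}F>\lambda$ we have $\max_kG_k=\lambda$, and Chebyshev's inequality concludes the proof.
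\end{proof}

\section{Optimal bounds for Gaussian and Poisson processes}\label{sec:exact}

In both cases, shrinking the dual variable amounts to applying a semigroup to the data, and Proposition~\ref{prop:comparison} applies.

\subsection{Gaussian processes}

\begin{theorem}\label{thm:gauss}
Let $(g(h))_{h\in\cH}$ be a jointly measurable centered Gaussian process with variances $\sigma^2(h)$. Then
\begin{equation}\label{eq:gaussmax}
\wk{\sup\nolimits_{t\ge0}\nu\bigl(\cosh(tg)\,e^{-t^2\sigma^2/2}\bigr)}\le1 .
\end{equation}
Consequently, with probability at least $1-\delta$, every $\mu$ with $\KL$ and $\mu(\sigma^2)$ finite satisfies
\[
\mu(|g|)^2\le2\,\mu(\sigma^2)\Bigl(\KL+\log\frac2\delta\Bigr).
\]
\end{theorem}

\begin{proof}
Suppose first that $\cH$ is finite. We may write $g(h)=\langle\theta_h,X\rangle$ with $X$ standard Gaussian in $\R^d$. Let
\[
F_t(x)=\int\cosh\bigl(t\langle\theta_h,x\rangle\bigr)e^{-t^2|\theta_h|^2/2}\,d\nu(h).
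\]
The Ornstein--Uhlenbeck semigroup $P_uf(x)=\E f(e^{-u}x+\sqrt{1-e^{-2u}}X)$ satisfies $P_uF_t=F_{e^{-u}t}$.

Let $\cC$ be the class of even log-concave functions $\R^d\to[0,1]$. It is closed under products, and under $P_u$ by Pr\'ekopa's theorem. The superlevel sets of its members are symmetric and convex, so integrating Theorem~\ref{thm:royen} over the levels shows that $\cC$ is admissible. Each $F_t$ is even and convex, hence $\ind\{F_t\le\lambda\}\in\cC$, and $\E F_t(X)=1$. Given finitely many positive values of $t$, apply Proposition~\ref{prop:comparison} to $F_T$, where $T$ is the largest. This proves \eqref{eq:gaussmax}.

For general $\cH$, replace $\nu$ by the empirical measure of $m$ independent draws from $\nu$, independent of $g$. For finitely many values of $t$, the integrals converge almost surely as $m\to\infty$, and the bound on $\Pr(\max>\lambda)$ passes to the limit by Fatou's lemma.

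Finally, $e^{t|g|}\le2\cosh(tg)$. By \eqref{eq:dv}, with probability at least $1-\delta$, we have $t\mu(|g|)-t^2\mu(\sigma^2)/2\le\KL+\log(2/\delta)$ for all $t\ge0$ and all $\mu$. It remains to optimize over $t$.
\end{proof}

\begin{example}
If $\sigma\le1$, then with probability at least $1-\delta$ the optimal bound of \cite{AH} satisfies $\mathcal L_{g,\nu}(\varepsilon)\ge\frac12(\varepsilon+\nu(g))^2-\log(2/\delta)$ for all $\varepsilon$. When $\cH$ is a single point, this is the two-sided Chernoff bound.
\end{example}

\begin{remark}\label{rem:mgf}
No such statement follows from $\E e^{tg(h)}\le e^{t^2/2}$ alone. Let $\nu$ be uniform on a circle, and let $k$ be uniform in $\{m+1,\dots,2m\}$. Let $g$ equal $k$ and $-k$ on two adjacent, uniformly rotated arcs of measure $am\,e^{-k^2/2}$, and $0$ elsewhere. Then
\[
\E e^{tg(h)}=1+2a\sum_{k=m+1}^{2m}e^{-k^2/2}(\cosh tk-1).
\]
The sum is $O(t^2)$ for $|t|\le1$ and $O(e^{t^2/2})$ for all $t$, so the right-hand side is at most $e^{t^2/2}$ for a small universal $a$. Yet the uniform measure $\mu$ on the first arc always has $\mu(g)^2/2-\KL=\log(am)$, which is unbounded.
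\end{remark}

\subsection{Poisson samples}

Let $N$ be a Poisson variable of mean $n$, independent of the $Z_i$. For $k\ge0$ and $c\ge-1$, define
\[
E_c^{(k)}=\int e^{-ncR(h)}\prod_{i=1}^k\bigl(1+c\,\ell(h,Z_i)\bigr)\,d\nu(h).
\]

\begin{theorem}\label{thm:poisson}
Both $\sup_{-1\le c\le0}E_c^{(N)}$ and $\sup_{c\ge0}E_c^{(N)}$ have weak norm at most $1$. Consequently, writing $\widetilde R(h)=\frac1n\sum_{i\le N}\ell(h,Z_i)$, with probability at least $1-\delta$ every $\mu$ with $\mu(\widetilde R)\le\mu(R)$ satisfies
\[
n\,\klp\bigl(\mu(\widetilde R)\,\|\,\mu(R)\bigr)\le\KL+\log\frac1\delta .
\]
The same statement holds for the measures with $\mu(\widetilde R)\ge\mu(R)$.
\end{theorem}

\begin{proof}
The configuration $\eta=\sum_{i\le N}\delta_{Z_i}$ is a Poisson process of intensity $nP$. We write $E_c^{(N)}=E_c(\eta)$; this function has mean $1$. Put $\rho=e^{-t}$. Let $P_t$ keep each point independently with probability $\rho$ and add an independent Poisson process of intensity $(1-\rho)nP$. Averaging over the thinning replaces each factor $1+c\ell$ by $1+\rho c\ell$, and the new points contribute $e^{(1-\rho)ncR(h)}$. Hence
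\[
P_tE_c=E_{\rho c}.
\]

In stationarity, the configurations at times $0$ and $t$ are $\eta_0+\eta_1$ and $\eta_0+\eta_2$. Here $\eta_0,\eta_1,\eta_2$ are independent Poisson processes, and $\eta_1,\eta_2$ have the same law. So the semigroup is reversible. If $f,g$ are bounded and increasing, Theorem~\ref{thm:harris} applied conditionally on $\eta_0$ gives
\[
\E f(\eta_0+\eta_1)\,g(\eta_0+\eta_2)\le\E f(\eta_0+\eta_1)\,g(\eta_0+\eta_1).
\]
Products and $P_t$ preserve monotonicity of non-negative functions. Thus the increasing $[0,1]$-valued functions form an admissible class, and so do the decreasing ones. Since $E_c$ is decreasing for $-1\le c\le0$ and increasing for $c\ge0$, Proposition~\ref{prop:comparison} proves the first claim.

By concavity, $\log(1+c\ell)\ge\ell\log(1+c)$ for $c>-1$. With $q=\mu(\widetilde R)$ and $r=\mu(R)$, inequality \eqref{eq:dv} gives
\[
n\bigl(q\log(1+c)-cr\bigr)\le\KL+\log E_c^{(N)}.
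\]
The supremum of the left-hand side is $n\,\klp(q\|r)$, over $c\in(-1,0]$ if $q\le r$ and over $c\ge0$ if $q\ge r$.
\end{proof}

\begin{remark}
The failure probability $\delta$ cannot be improved. Take one hypothesis with a $\{0,1\}$-valued loss and $nR$ slightly larger than $\log(1/\delta)$. The bound fails when $\widetilde R=0$, which has probability $e^{-nR}$.
\end{remark}

Monotonicity also lets us return to a fixed sample size at the cost of a factor $2$.

\begin{corollary}\label{cor:fixed}
Both $\sup_{-1\le c\le0}E_c^{(n)}$ and $\sup_{c\ge0}E_c^{(n)}$ have weak norm at most $2$. With probability at least $1-\delta$, every $\mu$ with $\mu(\Rh)\le\mu(R)$ satisfies
\[
n\,\klp\bigl(\mu(\Rh)\,\|\,\mu(R)\bigr)\le\KL+\log\frac2\delta .
\]
The same statement holds for the measures with $\mu(\Rh)\ge\mu(R)$.
\end{corollary}

\begin{proof}
The integer $n$ is a median of $N$ \cite{Cho94}. For $c\le0$ we have $E_c^{(n)}\le E_c^{(N)}$ on the event $N\le n$, which is independent of the $Z_i$. Therefore $\frac12\Pr(\sup_{c\le0}E_c^{(n)}>\lambda)\le1/\lambda$. For $c\ge0$ use the event $N\ge n$. The rest follows as before.
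\end{proof}

\begin{example}\label{ex:fast}
Let $b=(\KL+\log(2/\delta))/n$. For $q\le r$ we have $\klp(q\|r)\ge(r-q)^2/2r$. Corollary~\ref{cor:fixed} thus gives $r-q\le\sqrt{2rb}$, and hence $r\le q+\sqrt{2qb}+2b$. These relaxations, and the PAC-Bayes-$\lambda$ inequality \cite{TIWS17} which follows from the first, are usually derived from \eqref{eq:maurer}. In each of them $2\sqrt n$ can be replaced by $2$.
\end{example}

\section{Optimal bounds for samples of fixed size}\label{sec:fixed}

We now turn to the Bernoulli divergence. For $0\le c<1$, following Catoni \cite{Cat07}, let
\[
e_c(h)=\prod_{i=1}^n\frac{1-c\,\ell(h,Z_i)}{1-cR(h)},
\qquad
k_c(q,r)=q\log(1-c)-\log(1-cr).
\]
Since $\log(1-c\ell)\ge\ell\log(1-c)$ and $k_c$ is convex,
\begin{equation}\label{eq:catoni}
\mu(\log e_c)\ge n\,k_c\bigl(\mu(\Rh),\mu(R)\bigr).
\end{equation}
Equality holds if $\ell$ is $\{0,1\}$-valued and $R$ is constant. Differentiating in $c$ shows that $k_c(q,r)\le0$ when $q\ge r$, and that for $q<r$,
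\begin{equation}\label{eq:cstar}
\sup_ck_c(q,r)=\lim_{c\uparrow c^*}k_c(q,r)=\kl(q\|r),
\qquad c^*=\frac{r-q}{r(1-q)}\in(0,1].
\end{equation}
We will use a second expression for $e_c$. Put $s=c/(1-c)$ and, when $R(h)<1$, put $y_i(h)=(1-\ell(h,Z_i))/(1-R(h))$. Then
\begin{equation}\label{eq:odds}
e_c(h)=\prod_{i=1}^n\frac{1+s(1-\ell(h,Z_i))}{1+s(1-R(h))}=\varphi_h\bigl(s(1-R(h))\bigr),
\qquad
\varphi_h(u)=\prod_{i=1}^n\frac{1+u\,y_i(h)}{1+u}.
\end{equation}

\subsection{Derivation of the bound}

We begin with an estimate valid for all $c$.

\begin{proposition}\label{prop:all}
We have $\wk{\sup_{0\le c<1}\nu(e_c)}\le C\log^3(3n)$.
\end{proposition}

\begin{proof}
By Fubini's theorem, the hypotheses with $R(h)=1$ almost surely contribute at most $1$ to $\nu(e_c)$ for all $c$. We discard them, and we may assume $c>0$.

Let $P_t$ act on $\cZ^n$ by keeping each coordinate with probability $\rho=e^{-t}$ and redrawing it from $P$ otherwise. This semigroup is reversible. Since $\E y_i=1$,
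\begin{equation}\label{eq:resample}
P_t\prod_iy_i(h)=\prod_i\bigl(1-\rho+\rho\,y_i(h)\bigr)=\varphi_h(u),\qquad\rho=\frac u{1+u}.
\end{equation}
The time corresponding to a given $c$ depends on $R(h)$, so we group the hypotheses by risk. Let $K=\lceil n\log n\rceil$, $N=2K+1$ and $J=\lfloor\log_2N\rfloor+1$. For integers $b\ge0$, define
\[
\cH_b=\bigl\{h:e^{-(b+1)/n}<1-R(h)\le e^{-b/n}\bigr\},
\qquad
M_b=\max_{k\in\mathbb Z,\,|k|\le K}\int_{\cH_b}\varphi_h(e^{k/n})\,d\nu(h).
\]
Proposition~\ref{prop:dyadic} gives $\wk{M_b}\le4J^2\nu(\cH_b)$. For each residue $a$ modulo $N$, let $V_a=\sup_{b\equiv a}M_b$. By the union bound and Lemma~\ref{lem:sum},
\[
\wk{\textstyle\sum_aV_a}\le8J^2\log(2N).
\]

Now fix $c$, and choose the integer $j$ with $e^{j/n}\le s<e^{(j+1)/n}$. For $h\in\cH_b$, the number $u=s(1-R(h))$ satisfies $|\log u-(j-b)/n|<1/n$. There are three cases.
\begin{itemize}
\item If $|j-b|\le K$, then $\varphi_h(u)\le e\,\varphi_h(e^{(j-b)/n})$, because $\log\varphi_h$ is $n$-Lipschitz in $\log u$.
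\item If $j-b<-K$, then $u\le1/n$ and $\varphi_h(u)\le\prod_i(1+y_i/n)\le e\,\varphi_h(1/n)$.
\item If $j-b>K$, then $u\ge n$ and $\varphi_h(u)\le\prod_i(1/n+y_i)\le e\,\varphi_h(n)$.
\end{itemize}
The indices $b$ in the first case are distinct modulo $N$. Hence, for all $c$,
\[
\nu(e_c)\le e\sum_aV_a+e\int\bigl(\varphi_h(1/n)+\varphi_h(n)\bigr)\,d\nu(h).
\]
The last integral has expectation at most $2$, and Lemma~\ref{lem:sum} finishes the proof.
\end{proof}

For small $c$, the logarithms can be removed by comparison with a Gaussian process. We need a form of Lindeberg's replacement step whose error does not depend on the size of $\cH$. Its proof is in Appendix~\ref{app:swap}.

\begin{lemma}\label{lem:swap}
Let $\cH$ and $\Gamma$ be finite, let $\beta\ge1$, and let $\chi:\R\to[0,1]$ have three derivatives bounded by a universal constant. For $w\in\R^{\cH\times\Gamma}$, define
\[
\Phi(w)=\chi\Bigl(\frac1\beta\log\sum_{c\in\Gamma}\nu\bigl(e^{w(\cdot,c)}\bigr)^\beta\Bigr).
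\]
Let $X,Y$ be random vectors independent of $W$, with entries bounded by $b$ in absolute value. If their means and their second moment matrices agree entrywise up to $\kappa$, then
\[
|\E\Phi(W+X)-\E\Phi(W+Y)|\le C\beta^2(\kappa+b^3).
\]
\end{lemma}

\begin{proposition}\label{prop:small}
Let $c_0=n^{-0.34}$. Then $\wk{\sup_{0\le c<c_0}\nu(e_c)}\le C$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:all}, we may assume that $n$ exceeds a universal constant; in particular $c_0\le1/4$. Let $\Gamma$ be the set of multiples of $1/n$ in $[0,c_0]$. Rounding $c$ down to $\Gamma$ does not decrease the numerator of $e_c$, and it multiplies the denominator by at most $e^2$. So it suffices to bound $M=\max_{c\in\Gamma}\nu(e_c)$. We first show that, for every choice of $(\cH,\nu,\cZ,P,\ell)$,
\begin{equation}\label{eq:tight}
\Pr(M>8e^2)\le\tfrac12 .
\end{equation}
By sampling hypotheses from $\nu$ as in Theorem~\ref{thm:gauss}, we may assume that $\cH$ is finite.

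Take $\beta=\log n$, and fix a smooth $\chi$ which is $0$ below $\log8+1$ and $1$ above $\log8+2$. Since $|\Gamma|\le n$,
\begin{equation}\label{eq:sandwich}
\ind\Bigl\{\max_c\nu(e^{w(\cdot,c)})>8e^2\Bigr\}\le\Phi(w)\le\ind\Bigl\{\max_c\nu(e^{w(\cdot,c)})>8\Bigr\}.
\end{equation}
Let $\xi_i(h)=R(h)-\ell(h,Z_i)$ and $\sigma^2(h)=\E\xi_1(h)^2$. For $j\ge0$, set
\[
W_j(h,c)=c\,2^{-j}\sum_{i=1}^{4^jn}\xi_i(h)-\frac{nc^2\sigma^2(h)}2 .
\]
The array $\log e_c(h)$ is the sum of the $n$ independent arrays $\log(1+a\xi_i(h))$, where $a=c/(1-cR(h))=c+O(c^2)$. The array $W_0$ is the sum of the $n$ arrays $c\xi_i(h)-c^2\sigma^2(h)/2$. In both cases a summand has entries $O(c_0)$, means $-c^2\sigma^2(h)/2+O(c_0^3)$, and second moments $cc'\,\E\xi_1(h)\xi_1(h')+O(c_0^3)$. Replacing the summands one at a time with Lemma~\ref{lem:swap} gives
\[
\Pr(M>8e^2)\le\E\Phi(W_0)+C\beta^2nc_0^3 .
\]

To pass from $W_j$ to $W_{j+1}$, replace each of the $4^jn$ summands by the sum of four independent copies of half its size. Means and second moments are unchanged, and all entries are at most $2^{1-j}c_0$ in absolute value. So $|\E\Phi(W_j)-\E\Phi(W_{j+1})|\le C\beta^2nc_0^3\,2^{-j}$. By the central limit theorem, $W_j$ converges in law to $c\sqrt n\,g(h)-nc^2\sigma^2(h)/2$, where $g$ is centered Gaussian with the covariance of $\xi_1$. By \eqref{eq:gaussmax}, \eqref{eq:sandwich} and $e^x\le2\cosh x$, the expectation of $\Phi$ at this limit is at most $1/4$. Altogether,
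\[
\Pr(M>8e^2)\le\tfrac14+Cn^{-0.02}\log^2n,
\]
which proves \eqref{eq:tight} for $n$ large enough.

We now amplify \eqref{eq:tight}. For an integer $m\ge1$, consider the data space $(\cZ^m,P^{\otimes m})$ and the hypotheses $\cH\times\{1,\dots,m\}$, with the product of $\nu$ and the uniform measure as prior. Let the loss of $(h,j)$ at $z\in\cZ^m$ be $\ell(h,z_j)$. The variable $M$ of this new problem is at least $\max_jM^{(j)}/m$, where the $M^{(j)}$ are independent copies of the original $M$. Writing $p=\Pr(M>8e^2m)$, we get $(1-p)^m\ge1/2$ from \eqref{eq:tight}, and so $p\le1/m$. Since $m$ is arbitrary, $\wk M\le16e^2$.
\end{proof}

We can now prove the main result. The idea is that if the optimal $c$ is not small and the divergence is moderate, then $\mu$ is concentrated on hypotheses of risk near $0$ or $1$, where the Poisson bounds are accurate.

\begin{theorem}\label{thm:main}
There is a universal constant $C$ with the following property. For every $n\ge1$, $\delta\in(0,1)$, prior $\nu$, and loss with values in $[0,1]$, with probability at least $1-\delta$ every $\mu$ satisfies
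\[
n\,\kl\bigl(\mu(\Rh)\,\|\,\mu(R)\bigr)\le B+C+C\min\bigl\{B\,n^{-1/7},\ \log\log(3n)\bigr\},
\]
where $B=\KL+\log(1/\delta)$.
\end{theorem}

\begin{proof}
Write $q=\mu(\Rh)$, $r=\mu(R)$ and $T=n\,\kl(q\|r)$. It suffices to treat $q<r$, since the other case follows by using the loss $1-\ell$, at an additive cost $\log2$. For $n<4$, the claim follows from \eqref{eq:dv}, \eqref{eq:catoni}, \eqref{eq:cstar} and Proposition~\ref{prop:all}. Assume $n\ge4$, and put $A=\log^3(3n)$.

For $0\le c<1$, define the exceptional set
\[
S_c=\bigl\{h: cR(h)>n^{-1/2}\ \text{ and }\ s(1-R(h))>n^{-1/2}\bigr\}.
\]
Recall that $-\log(1-x)\le x+x^2$ for $0\le x\le1/2$, and $-\log(1+x)\le-x+x^2$ for $x\ge0$. If $cR(h)\le n^{-1/2}$, the first inequality gives
\[
e_c(h)\le e\cdot e^{ncR(h)}\prod_i\bigl(1-c\,\ell(h,Z_i)\bigr).
\]
If $s(1-R(h))\le n^{-1/2}$, the second inequality and \eqref{eq:odds} give
\[
e_c(h)\le e\cdot e^{-ns(1-R(h))}\prod_i\bigl(1+s(1-\ell(h,Z_i))\bigr).
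\]
Corollary~\ref{cor:fixed}, applied to the losses $\ell$ and $1-\ell$, shows that $\sup_c\nu(e_c\ind_{\cH\setminus S_c})$ has weak norm at most $C$. Combine this with Propositions~\ref{prop:all} and~\ref{prop:small}. With probability at least $1-\delta$,
\begin{equation}\label{eq:event}
\sup_{c<c_0}\nu(e_c)\le\frac C\delta
\qquad\text{and}\qquad
\sup_{c<1}\nu\bigl(e_c\,A^{-\ind_{S_c}}\bigr)\le\frac C\delta .
\end{equation}

We work on this event, with $c^*$ as in \eqref{eq:cstar}. If $c^*\le c_0$, then \eqref{eq:dv}, \eqref{eq:catoni} and the first bound in \eqref{eq:event} give $T\le B+C$ on letting $c\uparrow c^*$.

Suppose that $c^*>c_0$, and let $c<c^*$. Applying \eqref{eq:dv} to $\log e_c-\ind_{S_c}\log A$ gives
\begin{equation}\label{eq:penalized}
n\,k_c(q,r)\le B+C+\mu(S_c)\log A .
\end{equation}
From $c<c^*$ we get $cr\le(r-q)/(1-q)$ and, if $q>0$, $s(1-r)\le(r-q)/q$. One of $q$ and $1-q$ is at least $1/2$, so Markov's inequality gives $\mu(S_c)\le2\sqrt n\,(r-q)$. On the other hand,
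\[
\kl(q\|r)=\int_q^r\frac{x-q}{x(1-x)}\,dx\ge\frac{(r-q)^2}{2r(1-q)}=\frac{c^*(r-q)}2 .
\]
Hence $\mu(S_c)\le4T/(\sqrt n\,c_0)=4T\,n^{-0.16}$. Letting $c\uparrow c^*$ in \eqref{eq:penalized},
\[
T\le B+C+\min\bigl\{1,\ 4T\,n^{-0.16}\bigr\}\log A .
\]
The first term of the minimum gives $T\le B+C+3\log\log(3n)$. Substituting this into the second term and using $0.16>1/7$ gives $T\le B+C+CB\,n^{-1/7}$.
\end{proof}

\subsection{Necessity of an additive constant}

Fixing the sample size creates negative correlations which are absent from a Poisson sample. They are enough to break the conjectured inequality.

\begin{theorem}\label{thm:counter}
For every $\delta\in(0,1)$ there are $n$, finite spaces $(\cH,\nu)$ and $(\cZ,P)$, and a $\{0,1\}$-valued loss such that, with probability greater than $\delta$, some $\mu$ satisfies $\mu(\Rh)<\mu(R)$ and
\[
n\,\kl\bigl(\mu(\Rh)\,\|\,\mu(R)\bigr)>\KL+\log\frac1\delta .
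\]
\end{theorem}

\begin{proof}
All hypotheses will have the same risk. For the measure $\mu\propto e_c\,\nu$, both \eqref{eq:dv} and \eqref{eq:catoni} are then equalities. By \eqref{eq:cstar}, it is enough to arrange that $\Pr(\sup_c\nu(e_c)>1/\delta)>\delta$.

Fix $p$ with $\delta<p\le\min\{1,1.01\delta\}$. We will choose $n\ge3$, then $L\ge n$, then $m\ge L$, each sufficiently large. Put $\gamma=p^{1/n}$ and $\eta=1/(20n)$. Let $V=\{1,\dots,m\}$ and $\cZ=V\cup\{*\}$, where each point of $V$ has probability $\gamma/m$. A hypothesis is an $L$-element subset $h$ of $V$, and $\ell(h,z)=\ind\{z\notin h\}$.

The prior is built at random. Declare each $(n-1)$-element subset of $V$ to be an \emph{edge}, independently with probability $\eta$. Call a set \emph{empty} if it contains no edge, and \emph{complete} if all its $(n-1)$-element subsets are edges. Let $\nu$ put mass $0.97$ uniformly on the empty hypotheses and mass $0.03$ uniformly on the complete ones. Both kinds exist with probability tending to $1$ as $m\to\infty$; otherwise $\nu$ is arbitrary.

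Condition on the event that all $Z_i$ lie in $V$, which has probability $p$. Write $Z_I=\{Z_i:i\in I\}$. Here $y_i(h)=\ind\{Z_i\in h\}\,m/(\gamma L)$, so by \eqref{eq:odds} and \eqref{eq:resample},
\begin{equation}\label{eq:expand}
p\,\nu(e_c)=\sum_{I\subseteq\{1,\dots,n\}}\rho^{|I|}\bigl(\gamma(1-\rho)\bigr)^{n-|I|}d_I,
\qquad
d_I=\Bigl(\frac mL\Bigr)^{|I|}\nu\{h:h\supseteq Z_I\}.
\end{equation}
As $c$ ranges over $[0,1)$, so does $\rho$, and by continuity we may allow $\rho=1$ in the supremum. As $m\to\infty$, the $Z_i$ are distinct with probability tending to $1$. By Lemma~\ref{lem:count}, letting $m\to\infty$ and then $L\to\infty$, the $d_I$ approach in probability the following values:
\begin{itemize}
\item $1$, if $|I|\le n-2$;
\item $0.03/\eta=0.6n$ if $|I|=n-1$ and $Z_I$ is an edge, and $0.97/(1-\eta)$ if it is not;
\item $0.97(1-\eta)^{-n}$, if $|I|=n$ and the sample contains no edge.
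\end{itemize}
We evaluate \eqref{eq:expand} at these values. If the sample contains no edge, the choice $\rho=1$ gives at least $0.97e^{1/20}>1.019$. If it contains an edge, take $\rho=1-2/n$ and drop the term with $|I|=n$. The sum is then at least
\[
\rho^{n-1}\frac{2\gamma}n\bigl(0.6n+0.97(n-1)\bigr)+\sum_{j=2}^n\binom nj\rho^{n-j}\Bigl(\frac{2\gamma}n\Bigr)^j .
\]
As $n\to\infty$, this tends to $3.14e^{-2}+(1-3e^{-2})>1.018$.

Fix $n$ for which the last display exceeds $1.018$. For $L$ and then $m$ large, we have $\sup_c\nu(e_c)>1.01/p\ge1/\delta$ with conditional probability greater than $\delta/p$. The unconditional probability, over the edges and the sample, exceeds $\delta$. It therefore exceeds $\delta$ for some fixed choice of the edges.
\end{proof}

\section{Discussion}

The duality of \cite{AH} reduces optimal divergence bounds to control of a cumulant generating function at every value of its argument. When the function is built from independent data, these values are linked by a Markov semigroup. Controlling all of them is then a question about a maximal function, and this is much cheaper than a union bound. Table~\ref{tab:summary} lists the resulting costs.

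\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}llll@{}}\toprule
Result & Data & Rate function & Additive cost\\\midrule
Theorem~\ref{thm:gauss} & Gaussian process & quadratic, two-sided & $\log2$\\
Theorem~\ref{thm:poisson} & Poisson sample & $\klp$, one-sided & $0$\\
Corollary~\ref{cor:fixed} & $n$ examples & $\klp$, one-sided & $\log2$\\
Theorem~\ref{thm:main} & $n$ examples, $B\le n^{1/7}$ & $\kl$, two-sided & $O(1)$\\
Theorem~\ref{thm:main} & $n$ examples, any $B$ & $\kl$, two-sided & $O(\log\log n)$\\
Theorem~\ref{thm:counter} & $n$ examples & $\kl$, one-sided & cannot be $0$\\\bottomrule
\end{tabular}
\caption{The amount added to $B=\KL+\log(1/\delta)$ to make the bound hold for all $\mu$ at once.}
\label{tab:summary}
\end{table}

Theorem~\ref{thm:main} has two limitations. First, the constant given by our proof is very large, so the theorem concerns the true form of the inequality and does not improve on \eqref{eq:maurer} at practical sample sizes. Corollary~\ref{cor:fixed} is the statement suited to numerical use. Second, we have not shown that the cost is bounded when $B$ is much larger than $n^{1/7}$. In that range neither of our two approximations covers all hypotheses, and we know of no admissible class to replace them. It would be enough to remove the logarithms from Proposition~\ref{prop:all}. Whether this can be done is the main question left by this work.

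\begin{thebibliography}{GLLM09}\small

\bibitem[AH21]{AH} R.~Agrawal and T.~Horel. Optimal bounds between $f$-divergences and integral probability metrics. \emph{J. Mach. Learn. Res.}, 22(128):1--59, 2021.

\bibitem[Cat07]{Cat07} O.~Catoni. \emph{PAC-Bayesian Supervised Classification}. IMS Lecture Notes 56, 2007.

\bibitem[Cha05]{Cha05} S.~Chatterjee. A simple invariance theorem. arXiv preprint, 2005.

\bibitem[Cho94]{Cho94} K.~P. Choi. On the medians of gamma distributions and an equation of Ramanujan. \emph{Proc. Amer. Math. Soc.}, 121:245--251, 1994.

\bibitem[FBBT21]{FBBT21} A.~Y.~K. Foong, W.~P. Bruinsma, D.~R. Burt, and R.~E. Turner. How tight can PAC-Bayes be in the small data regime? In \emph{NeurIPS}, 2021.

\bibitem[GLLM09]{GLLM09} P.~Germain, A.~Lacasse, F.~Laviolette, and M.~Marchand. PAC-Bayesian learning of linear classifiers. In \emph{ICML}, 2009.

\bibitem[HG24]{HG24} F.~Hellstr\"om and B.~Guedj. Comparing comparators in generalization bounds. In \emph{AISTATS}, 2024.

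\bibitem[Lan02]{Lan02} J.~Langford. \emph{Quantitatively Tight Sample Complexity Bounds}. PhD thesis, Carnegie Mellon University, 2002.

\bibitem[LM17]{LM17} R.~Lata{\l}a and D.~Matlak. Royen's proof of the Gaussian correlation inequality. In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 2169, pages 265--275, 2017.

\bibitem[LP17]{LP17} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem[LS01]{LS01} J.~Langford and M.~Seeger. Bounds for averaging classifiers. Technical report, Carnegie Mellon University, 2001.

\bibitem[Mau04]{Mau04} A.~Maurer. A note on the PAC Bayesian theorem. arXiv:cs/0411099, 2004.

\bibitem[McA99]{McA99} D.~McAllester. PAC-Bayesian model averaging. In \emph{COLT}, 1999.

\bibitem[MSW26]{MSW26} J.~Ming, Y.~Shen, and R.~Wang. Optimized combination of independent or simultaneous e-values. Preprint, 2026. Cited from memory; not used in the proofs.

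\bibitem[Orn68]{Orn68} D.~Ornstein. On the pointwise behavior of iterates of a self-adjoint operator. \emph{J. Math. Mech.}, 18:473--477, 1968.

\bibitem[Rot62]{Rot62} G.-C. Rota. An ``Alternierende Verfahren'' for general positive operators. \emph{Bull. Amer. Math. Soc.}, 68:95--102, 1962.

\bibitem[Roy14]{Roy14} T.~Royen. A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions. \emph{Far East J. Theor. Stat.}, 48:139--145, 2014.

\bibitem[RTS24]{RTS24} B.~Rodr\'iguez-G\'alvez, R.~Thobaben, and M.~Skoglund. More PAC-Bayes bounds: from bounded losses, to losses with general tail behaviors, to anytime validity. \emph{J. Mach. Learn. Res.}, 25, 2024.

\bibitem[RZ20]{RZ20} D.~Russo and J.~Zou. How much does your data exploration overfit? Controlling bias via information usage. \emph{IEEE Trans. Inform. Theory}, 66(1):302--323, 2020.

\bibitem[See02]{See02} M.~Seeger. PAC-Bayesian generalisation error bounds for Gaussian process classification. \emph{J. Mach. Learn. Res.}, 3:233--269, 2002.

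\bibitem[SS26]{SS26} D.~Spector and C.~Stockdale. Preprint on weak-type bounds for the heat and Hardy--Littlewood maximal operators, 2026. Cited from memory; not used in the proofs.

\bibitem[Ste61a]{Ste61a} E.~M. Stein. On the maximal ergodic theorem. \emph{Proc. Nat. Acad. Sci. USA}, 47:1894--1897, 1961.

\bibitem[Ste61b]{Ste61b} E.~M. Stein. On limits of sequences of operators. \emph{Ann. of Math.}, 74:140--170, 1961.

\bibitem[SW69]{SW69} E.~M. Stein and N.~J. Weiss. On the convergence of Poisson integrals. \emph{Trans. Amer. Math. Soc.}, 140:35--54, 1969.

\bibitem[Tao15]{Tao15} T.~Tao. Failure of the $L^1$ pointwise and maximal ergodic theorems for the free group. \emph{Forum Math. Sigma}, 3, 2015.

\bibitem[TIWS17]{TIWS17} N.~Thiemann, C.~Igel, O.~Wintenberger, and Y.~Seldin. A strongly quasiconvex PAC-Bayesian bound. In \emph{ALT}, 2017.

\end{thebibliography}

\appendix
\section{Deferred proofs}

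\subsection{Proof of Lemma~\ref{lem:swap}}\label{app:swap}

For a smooth function $f$, let $|f|_k$ be the supremum over $w$ of the sum of the absolute values of all partial derivatives of order $k$ at $w$. Consider $f(w)=\log\sum_i\nu_ie^{w_i}$, and put $p_i=\nu_ie^{w_i-f(w)}$. Its derivatives of orders one, two and three are
\[
p_i,\qquad p_i\delta_{ij}-p_ip_j,\qquad
p_i\delta_{ij}\delta_{ik}-p_ip_k\delta_{ij}-p_ip_j\delta_{ik}-p_ip_j\delta_{jk}+2p_ip_jp_k .
\]
So $|f|_k\le6$ for $1\le k\le3$, in any dimension. By scaling, the function $x\mapsto\beta^{-1}\log\sum_ce^{\beta x_c}$ has $|\cdot|_k\le6\beta^{k-1}$. The chain rule then gives $|\Phi|_k\le C\beta^{k-1}$ for $1\le k\le3$.

Expand $\Phi(W+X)$ and $\Phi(W+Y)$ to second order around $W$. By independence, the expectations of the two Taylor polynomials differ by at most $\kappa(|\Phi|_1+|\Phi|_2)$. Each remainder is at most $b^3|\Phi|_3$. \qed

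\subsection{Counting empty and complete sets}

\begin{lemma}\label{lem:count}
In the construction of Theorem~\ref{thm:counter}, fix $n$, $L$ and a set $U\subseteq V$ of size $k\le n$. Let $h$ be uniform among the empty $L$-element sets. As $m\to\infty$, in probability over the edges,
\[
\Bigl(\frac mL\Bigr)^k\Pr(h\supseteq U)\longrightarrow\frac{L(L-1)\cdots(L-k+1)}{L^k}\,(1-\eta)^{-\binom k{n-1}}\,\ind\{U\text{ is empty}\}.
\]
The same holds for complete sets, with $\eta$ in place of $1-\eta$.
\end{lemma}

\begin{proof}
Condition on the edges inside $U$. If there is one, both sides vanish. Otherwise, the number of empty $L$-element sets containing $U$ has mean
\[
\binom{m-k}{L-k}(1-\eta)^{\binom L{n-1}-\binom k{n-1}} .
\]
Two sets whose intersection is exactly $U$ are empty independently of each other, and all but a fraction $O(1/m)$ of the pairs of sets containing $U$ are of this kind. By Chebyshev's inequality, the count divided by its mean tends to $1$ in probability. Dividing by the count for $U=\varnothing$ gives the claim. The argument for complete sets is identical.
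\end{proof}

\end{document}
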